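\documentclass[12pt]{amsart}
\usepackage[margin=3.0cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Lie}{\mathcal{L}}
\newcommand{\DA}{\mathbf{d}}
\newcommand{\DW}{\hat{d}}
\newcommand{\IW}{\hat{\iota}}

\begin{document}

\title[The Atiyah-Bott theorem for Lie algebroids]{A short proof of the Atiyah-Bott theorem\\ for hamiltonian Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Blohmann and Weinstein proved that the bracket-compatible momentum sections of a Lie algebroid over a presymplectic manifold correspond to the closed basic extensions of the presymplectic form to the Weil algebra. We give a short proof of their theorem in full generality. It rests on one identity: when the errors in the two equations for a bracket-compatible momentum section are added to the corresponding extension, the sum is always a cocycle. The errors are closed only if they vanish, and the theorem follows. We use neither the torsion nor the curvature of the connection, and the structure functions of the bracket never appear.
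\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

We give in this note a short proof of the cohomological characterization of hamiltonian Lie algebroids due to Blohmann and Weinstein \cite[Theorem~10.8]{BW}.

Recall from Atiyah and Bott \cite{AB} that an equivariant momentum map for an action on $(M,\omega)$ is the same thing as an equivariantly closed extension of $\omega$. To pass from actions to a Lie algebroid $A \to M$ with anchor $\rho$, one chooses a linear connection $D$ on $A$. We also write $D$ for the induced exterior covariant derivative on $A^*$-valued forms, and $\DA$ for the Lie algebroid differential on $\Omega(A) = \Gamma(\wedge^\bullet A^*)$. A 2-form $\omega$ on $M$ determines $\gamma \in \Omega^1(M,A^*)$ and $\rho^*\omega \in \Omega^2(A)$ by\footnote{The sign of $\gamma$ is that of Definition~2.4 and Section~10 of \cite{BW}. The formula in the introduction of \cite{BW} has the opposite sign.}
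\begin{equation*}
  \langle \gamma, a \rangle = \iota_{\rho a}\omega \,,\qquad
  (\rho^*\omega)(a,b) = \omega(\rho a, \rho b) \,.
\end{equation*}

\begin{Definition}[\cite{BW}]
\label{def:Ham}
Let $\omega$ be presymplectic, that is, closed.
\begin{itemize}
\item[(H1)] $(A,D,\omega)$ is \textbf{presymplectically anchored} if $D\gamma = 0$.
\item[(H2)] A \textbf{$D$-momentum section} is a solution $\mu \in \Gamma(A^*)$ of $D\mu = \gamma$.
\item[(H3)] Such a $\mu$ is \textbf{bracket-compatible} if it also solves $\DA\mu = -\rho^*\omega$.
\end{itemize}
We call $(A,D,\omega)$ \textbf{hamiltonian} if (H1) holds and some $\mu$ satisfies (H2) and (H3).
\end{Definition}

The theorem says that (H2) and (H3) can be solved exactly when $\omega$ has a basic extension to the Weil algebra $W(A)$ that is closed under the BRST-differential $\DW$. The extensions $\omega_\mu$ are parametrized by the sections $\mu$ of $A^*$. The proof in \cite{BW} computes $\DW\omega_\mu$ and splits its vanishing into four equations. Three of them turn out to be $d\omega = 0$, (H2), and (H3). A long calculation with the torsion and the opposite connection of $D$ then shows that the fourth follows from the others.

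We avoid this computation by comparing $\omega_\mu$ with an element that is already known to be closed. Replacing each $dx^\alpha$ in $\omega$ with $\DW x^\alpha$ gives a cocycle $\hat\omega$, and for \emph{every} section $\mu$ of $A^*$ we have
\begin{equation}
\label{eq:Key}
  \hat\omega + \DW\mu
  = \omega_\mu + (D\mu - \gamma) + (\DA\mu + \rho^*\omega) \,.
\end{equation}
Thus $\omega_\mu$ is closed if and only if the sum of the last two terms is closed, and this happens only when both are zero.

In Section~\ref{sec:Weil}, we review the definitions and state the theorem. Section~\ref{sec:Proof} contains the proof, which depends on no result of \cite{BW} or of the other papers cited. The cocycle $\hat\omega$ and the idea of measuring momentum maps against it have earlier sources, which we discuss in Section~\ref{sec:Related}.

\section{The Weil algebra of a Lie algebroid with a connection}
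\label{sec:Weil}

\subsection{A review of the Weil algebra}

Let $x^\alpha$ be coordinates on $U \subseteq M$, and let $a_i$ be a frame of $A$ over $U$ with dual frame $\theta^i$. Repeated indices are summed. The \textbf{Weil algebra} $W(A)$ is the algebra of differential forms on the graded manifold $A[1]$ (see \cite{Mehta}, and \cite{AC} for another description). Over $U$, it is the free graded commutative $C^\infty(U)$-algebra on the generators
\begin{equation*}
  dx^\alpha \,,\quad \theta^i \,,\quad d\theta^i
  \qquad\text{of bidegrees}\qquad
  (1,0) \,,\quad (0,1) \,,\quad (1,1) \,.
\end{equation*}
Signs are governed by the total degree, and the de Rham differential $d$ has bidegree $(1,0)$. The elements that contain no $d\theta^i$ form the subalgebra $\Omega(M,A)$ with components
\begin{equation*}
  \Omega^{p,q}(M,A) = \Gamma(\wedge^p T^*M \otimes \wedge^q A^*) \,.
\end{equation*}
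Its inclusion into $W(A)$ is called $p^*$ in \cite{BW}; we omit it from the notation. We write forms on $M$ to the left, so that $\gamma = (\iota_{\rho a_i}\omega)\,\theta^i$.

Let $\iota_\DA$ be the derivation of bidegree $(-1,1)$ with $\iota_\DA \nu = 0$ and $\iota_\DA d\nu = \DA\nu$ for all $\nu \in \Omega(A)$. The \textbf{BRST-differential} is the odd derivation
\begin{equation*}
  \DW = d + \Lie_\DA \,,\qquad \Lie_\DA = \iota_\DA d - d\,\iota_\DA \,.
\end{equation*}
All we will use is that $\Lie_\DA$ has bidegree $(0,1)$ and that
\begin{equation}
\label{eq:BRST}
  \DW\nu = d\nu + \DA\nu \quad\text{for } \nu \in \Omega(A) \,,
  \qquad\qquad \DW^2 = 0 \,.
\end{equation}
The first equation is immediate. For the second, note that $\Lie_\DA$ anticommutes with $d$. Hence $\DW^2 = \Lie_\DA^2$ is a derivation that commutes with $d$ and restricts to $\DA^2 = 0$ on $\Omega(A)$, so it vanishes on functions and on all generators.

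\subsection{Basic elements and extensions}

For $\mu \in \Gamma(A^*)$, both $d\mu$ and $D\mu$ are elements of $W(A)$ of bidegree $(1,1)$. They obey the same Leibniz rule, so their difference is $C^\infty(M)$-linear in $\mu$. For $\mu = \mu_i\theta^i$ this means that
\begin{equation}
\label{eq:Eta}
  d\mu - D\mu = \mu_i\eta^i \,,
  \qquad\text{where}\quad \eta^i := d\theta^i - D\theta^i \,.
\end{equation}
Since $D\theta^i$ lies in $\Omega(M,A)$, the elements $dx^\alpha$, $\theta^i$, $\eta^i$ are again free local generators. In terms of these, the connection defines the following operations \cite[Sections~10.6 and~10.7]{BW}. The pullback along the horizontal lift is the algebra homomorphism $h^*: W(A) \to \Omega(M,A)$ that fixes $\Omega(M,A)$ and sends each $\eta^i$ to zero. The interior derivative by $a \in \Gamma(A)$ is the odd derivation $\IW_a$ that sends $\theta^i$ to $\langle\theta^i, a\rangle$ and annihilates functions, the $dx^\alpha$, and the $\eta^i$.

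\begin{Definition}[\cite{Mehta,BW}]
An element $\varphi$ of $W(A)$ is \textbf{basic} if $\IW_a\varphi = 0$ and $(\IW_a\DW + \DW\,\IW_a)\varphi = 0$ for all $a \in \Gamma(A)$. An \textbf{extension} of $\omega \in \Omega^2(M)$ is an element $\bar\omega \in W(A)$ of total degree $2$ with $h^*\bar\omega = \omega$.
\end{Definition}

\subsection{Statement of the main theorem}

The following statement contains both Theorem~10.8 of \cite{BW} and its stronger form, Proposition~10.18, in which (H1) is not assumed.

\begin{Theorem}[Blohmann-Weinstein]
\label{thm:Main}
Let $D$ be any connection on a Lie algebroid $A \to M$, and let $\omega \in \Omega^2(M)$.
\begin{itemize}
\item[(i)] If $\omega$ has a $\DW$-closed extension, then $d\omega = 0$.
\item[(ii)] If $d\omega = 0$, then the map
\begin{equation*}
  \mu \longmapsto \omega_\mu := \omega + d\mu - D\mu
\end{equation*}
is a bijection from the bracket-compatible $D$-momentum sections to the $\DW$-closed basic extensions of $\omega$.
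\end{itemize}
In particular, when $(A,D,\omega)$ is presymplectically anchored, it is hamiltonian if and only if such an extension exists.
\end{Theorem}

\section{Closed extensions of the presymplectic form}
\label{sec:Proof}

\subsection{Three lemmas}

We first list all extensions of $\omega$.

\begin{Lemma}
\label{lem:Extensions}
The map $\mu \mapsto \omega_\mu$ is a bijection from $\Gamma(A^*)$ to the set of extensions of $\omega$. Every $\DW$-closed extension is basic.
\end{Lemma}

\begin{proof}
Locally, the kernel of $h^*$ is the ideal generated by the $\eta^i$. These have total degree $2$, so the elements of degree $2$ in the kernel are the sums $\mu_i\eta^i$, with uniquely determined functions $\mu_i$. By Eq.~\eqref{eq:Eta}, this proves the first statement locally, and uniqueness lets us glue the local sections $\mu_i\theta^i$. Every $\IW_a$ annihilates $\omega_\mu = \omega + \mu_i\eta^i$. If $\DW$ does too, then so does $\IW_a\DW + \DW\,\IW_a$.
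\end{proof}

Next, we produce a cocycle without using the connection.

\begin{Lemma}
\label{lem:Cocycle}
If $d\omega = 0$, then $\hat\omega := \omega - \gamma + \rho^*\omega$ is $\DW$-closed.
\end{Lemma}

\begin{proof}
Write $\rho a_i = \rho^\alpha_i\partial_\alpha$ and $\omega = \frac12\omega_{\alpha\beta}\,dx^\alpha dx^\beta$ with $\omega_{\alpha\beta}$ antisymmetric. By Eq.~\eqref{eq:BRST}, we have $\DW x^\alpha = dx^\alpha + \rho^\alpha_i\theta^i$, and $\DW f = (\partial_\alpha f)\,\DW x^\alpha$ for every function $f$. Therefore
\begin{equation*}
  \tfrac12\omega_{\alpha\beta}\,\DW x^\alpha\,\DW x^\beta
  = \omega
  - \rho^\alpha_i\omega_{\alpha\beta}\,dx^\beta\,\theta^i
  + \tfrac12\omega_{\alpha\beta}\,\rho^\alpha_i\rho^\beta_j\,\theta^i\theta^j
  = \hat\omega \,.
\end{equation*}
Since $\DW^2 = 0$, it follows that
\begin{equation*}
  \DW\hat\omega
  = \tfrac12(\partial_\lambda\omega_{\alpha\beta})\,
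    \DW x^\lambda\,\DW x^\alpha\,\DW x^\beta \,.
\end{equation*}
The $\DW x^\alpha$ anticommute, so only the totally antisymmetric part of $\partial_\lambda\omega_{\alpha\beta}$ contributes. This part vanishes because $d\omega = 0$.
\end{proof}

The last lemma will be applied to the errors in (H2) and (H3).

\begin{Lemma}
\label{lem:Injective}
Let $\sigma \in \Omega^{1,1}(M,A)$ and $\tau \in \Omega^{0,2}(M,A)$. If $\DW(\sigma + \tau) = 0$, then $\sigma = 0$ and $\tau = 0$.
\end{Lemma}

\begin{proof}
Write $\sigma = \sigma_i\theta^i$ with 1-forms $\sigma_i$, and $\tau = \frac12\tau_{ij}\theta^i\theta^j$ with $\tau_{ij}$ antisymmetric. The $(2,1)$-component of $\DW(\sigma + \tau)$ is $d\sigma$, in which $d\theta^i$ has the coefficient $-\sigma_i$. So $\sigma = 0$. The $(1,2)$-component is then $d\tau$, in which $d\theta^i$ has the coefficient $\tau_{ij}\theta^j$. So $\tau = 0$.
\end{proof}

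\subsection{Proof of Theorem~\ref{thm:Main}}

By Lemma~\ref{lem:Extensions}, we only have to decide for which $\mu \in \Gamma(A^*)$ the extension $\omega_\mu$ is $\DW$-closed. The $(3,0)$-component of $\DW\omega_\mu$ is $d\omega$, which proves (i).

Assume now that $d\omega = 0$, and let
\begin{equation*}
  \sigma := D\mu - \gamma \in \Omega^{1,1}(M,A) \,,\qquad
  \tau := \DA\mu + \rho^*\omega \in \Omega^{0,2}(M,A) \,.
\end{equation*}
When we add these to $\omega_\mu$, the terms $\pm D\mu$ cancel and we obtain Eq.~\eqref{eq:Key}:
\begin{equation*}
  \omega_\mu + \sigma + \tau
  = (\omega - \gamma + \rho^*\omega) + (d\mu + \DA\mu)
  = \hat\omega + \DW\mu \,.
\end{equation*}
The right hand side is closed by Lemma~\ref{lem:Cocycle} and $\DW^2 = 0$, so that
\begin{equation}
\label{eq:Defect}
  \DW\omega_\mu = -\DW(\sigma + \tau) \,.
\end{equation}
By Lemma~\ref{lem:Injective}, this vanishes if and only if $\sigma = 0$ and $\tau = 0$, which are the conditions (H2) and (H3). This proves (ii). The last statement of the theorem follows from (ii) and Definition~\ref{def:Ham}. \qed

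\begin{Remark}
The closed basic extension that belongs to a bracket-compatible momentum section $\mu$ is $\hat\omega + \DW\mu$. It is therefore the same for all connections for which $\mu$ is a momentum section.
\end{Remark}

\begin{Remark}
Eq.~\eqref{eq:Defect} explains why the fourth equation in \cite{BW} is redundant. That equation reads $(D\check{D} + \check{D}D)\mu = 0$, where $D = h^*d$ and $\check{D} = h^*\Lie_\DA$ on $\Omega(M,A)$. Applying $h^*$ to the $(1,2)$-component of Eq.~\eqref{eq:Defect}, we get
\begin{equation*}
  (D\check{D} + \check{D}D)\mu = \check{D}\sigma + D\tau
\end{equation*}
for every $\mu \in \Gamma(A^*)$. The right hand side is zero when (H2) and (H3) hold.
\end{Remark}

\section{Related work}
\label{sec:Related}

In \cite[Section~10]{BW}, Blohmann and Weinstein gave the only earlier proof of Theorem~\ref{thm:Main} that we know. We have kept two of its elementary steps. The parametrization of Lemma~\ref{lem:Extensions} is their starting point, and Lemma~\ref{lem:Injective} reads off the coefficients of $d\theta^i$ as in their Lemmas~10.13 and~10.14. Our contribution is the use of Eq.~\eqref{eq:Key}. Together with Lemma~\ref{lem:Cocycle}, it replaces their analysis of the components of $\DW\omega_\mu$, the identification of $h^*\Lie_\DA$ with the opposite connection (Proposition~10.11), the expression of the latter through the torsion (Proposition~7.3), and the calculation that disposes of the fourth equation (Lemma~10.16).

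In \cite[Definition~5.13]{Mehta}, Mehta extended the isomorphism of Mathai and Quillen \cite{MQ} and Kalkman \cite{Kalkman} to Lie algebroids, as the automorphism $\exp(\iota_\DA)$ of $W(A)$ that intertwines $d$ and $\DW$. Our cocycle is $\hat\omega = \exp(\iota_\DA)\,\omega$. So Lemma~\ref{lem:Cocycle} is a special case of his result, for which we have given a direct proof.

In \cite[Section~2]{FLZ}, Fr\'egier, Laurent-Gengoux, and Zambon described the homotopy moment maps of an action as the primitives of a cocycle made from the iterated contractions of an invariant closed form. Ryvkin and Wurzbacher \cite{RW} found this description independently. It is used in \cite[Section~4]{FLZ} to shorten the passage from cocycles of the Cartan model to moment maps, which is the closest precedent for our argument. Their cocycle plays the role of $\hat\omega - \omega$.

In \cite[Section~3]{HI}, Hirota and Ikeda combined (H2) and (H3) into a single equation in $\Omega(M,A)$ and generalized it to closed forms of higher degree. For 2-forms, it is the equation $\sigma + \tau = 0$ up to sign conventions. As they point out, the operator in their equation does not in general square to zero. Eq.~\eqref{eq:Key} lifts their equation to $W(A)$, where the corresponding operator $\DW$ does. Weil and Cartan models for momentum sections of Courant algebroids were constructed by Ikeda in \cite[Section~6]{Ikeda}.

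\end{document}
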